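\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Znn}{\mathbb{Z}_{\geq0}}
\newcommand{\ag}{\mathfrak{g}}
\newcommand{\fg}{\bar{\mathfrak{g}}}
\newcommand{\fh}{\bar{\mathfrak{h}}}
\newcommand{\fQ}{\bar{\mathsf{Q}}}
\newcommand{\fP}{\bar{\mathsf{P}}}
\newcommand{\Pk}{\mathsf{P}^{0,+}_k}
\newcommand{\U}{\mathsf{U}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\fL}{\bar{\mathcal{L}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\HB}{H^{\mathrm{BRST}}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
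\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[Characters of relaxed highest weight modules]{An elementary proof of the character formula for relaxed highest weight modules of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawasetsu listed the simple relaxed highest weight modules with cuspidal top spaces over the affine vertex algebras of type $A_\ell$ and expressed their characters through the minimal W-algebra. We give an elementary proof of both statements. Once the zero modes of $\ell$ commuting currents are inverted, the modes of these currents have canonically conjugate operators, and the BRST complex can be computed one mode at a time. The proof uses no Kazhdan--Lusztig theory, finite W-algebras, vanishing theorems or classification of coherent families.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{relaxed highest weight module} over an affine Kac--Moody algebra is a weight module generated by a weight vector which all positive modes annihilate. The characters of such modules enter the Verlinde formulas of logarithmic conformal field theory \cite{CR}. Their rank one theory is developed in \cite{Ada,KR1}, and in higher rank the classification of the simple ones is reduced to that of highest weight modules in \cite{KR2}. In type $A$, Kawasetsu \cite{Kaw} determined the characters of those whose top spaces are cuspidal. The purpose of this paper is to give a direct proof of his theorem.

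Let $\fg=\mathfrak{sl}_{\ell+1}$, $\ell\geq1$, with Cartan subalgebra $\fh$, root lattice $\fQ$ and set of dominant integral weights $\fP^+$. Let $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$ be the grading defined by the last fundamental weight, and let $\mathsf{V}_k(\fg)$ be the universal affine vertex algebra of level $k\neq-\ell-1$. We write $\Pk$ for the set of affine weights $\Lam$ of level $k$ whose finite part $\bar\Lam$ is dominant integral for $\fg_0$. The simple highest weight modules, affine and finite, are $\mL_\Lam$ and $\fL_\lam$.

Two functors appear in the statement, and both are written out below. The first is Mathieu's \emph{twisted localisation} $\Phi_{\mu+\fQ}$. The set of cosets $\mu+\fQ$ for which $\Phi_{\mu+\fQ}(\fL_\lam)$ is not simple is denoted by $\Sing(\lam)$. The second is the \emph{``$-$'' reduction} $\HB_0$, which produces modules over the minimal W-algebra of $\fg$.

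\begin{theorem}[{\cite[Theorem 1]{Kaw}}]\label{thm:main}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item Up to isomorphism, the simple relaxed highest weight $\mathsf{V}_k(\fg)$-modules with cuspidal top spaces are exactly the modules
\[
\Phi_{\mu+\fQ}(\mL_\Lam)\qquad(\Lam\in\Pk,\ \ \bar\Lam\notin\fP^+,\ \ \mu+\fQ\notin\Sing(\bar\Lam)).
\]
For $\Lam\in\Pk$ with $\bar\Lam\in\fP^+$, every $\Phi_{\mu+\fQ}(\mL_\Lam)$ is zero.
\item For all $\Lam\in\Pk$ and $\mu\in\fh^*$,
\[
\ch[\Phi_{\mu+\fQ}(\mL_\Lam)](y,q,z)=y^k\,\frac{\ch[\HB_0(\mL_\Lam)](q)}{\eta(q)^{2\ell}}\sum_{\beta\in\fQ}z^{\mu+\beta}.
\]
\end{enumerate}
\end{theorem}

We also show that the list in (a) has no repetitions when $\ell\geq2$, and we find the repetitions when $\ell=1$.

In \cite{Kaw}, each side of (b) is expanded in terms of parabolic Verma modules and the two expansions are compared. That argument draws on the Kashiwara--Tanisaki character formula \cite{KT}, Arakawa's vanishing theorem \cite{Ara} and results of Brundan and Kleshchev on finite W-algebras \cite{BK}. Part (a) is deduced there from Mathieu's classification of coherent families \cite{Mat}.

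Our proof of (b) does not compute either side. Let $f_1,\dots,f_\ell$ be the root vectors of $\fg_{-1}$. The BRST complex is a Koszul complex for their modes $f_i(n)$. After a change of basis of $\fg_{-1}$, its homology is unaffected by inverting the zero modes. On the localised module each $f_i(n)$ has a conjugate operator, so it is surjective for $n>0$ and injective for $n<0$. Passing to its kernel or cokernel removes this mode from the complex and multiplies the string function by $1-q^{|n|}$. The product of these factors gives $\eta(q)^{2\ell}$, and the vanishing of the other homology groups comes with it. For (a), we find a highest weight vector in a twist of a given cuspidal module by a joint eigenvalue argument. Apart from the definitions of the two functors and textbook facts, the only result we quote is Fernando's characterisation of cuspidal modules (Theorem~\ref{thm:fer}).

Several ideas are borrowed. Inverting a commutative field by a geometric series goes back to \cite{MSV,Bor}; see also \cite[Section 3.1]{ADS}. Our conjugate operators are modelled on the bosonisation of the $\beta\gamma$ system \cite{FMS}. That bosonisation also underlies \emph{inverse Hamiltonian reduction} \cite{Sem,Ada,ACG,Feh,BN}, which embeds $\mathsf{V}_k(\fg)$ in the tensor product of the minimal W-algebra with free fields and so accounts for the shape of (b). The closest results of this kind are \cite{ACGY,FFR}, where the ``$-$'' reductions of relaxed $\mathfrak{sl}_2$-modules are computed by inverse reduction. We need neither the embedding nor an identification of the modules it produces. For $\fg$ itself, the localised enveloping algebra is decomposed using the minimal finite W-algebra in \cite{LL1}, and this is applied to cuspidal modules in \cite{LL2}. The operators $w_i$ of Section~\ref{sec:class} belong to the centraliser studied there. The strategy of twisting a cuspidal module until a highest weight vector appears is Mathieu's \cite{Mat}.

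Section~\ref{sec:setting} fixes notation, and Section~\ref{sec:cusp} treats cuspidal $\fg$-modules. Part (a) is proved in Section~\ref{sec:relaxed} and part (b) in Section~\ref{sec:W}. The proof of (b) is independent of Sections~\ref{sec:class} and~\ref{sec:simple}.

\section{Setting}\label{sec:setting}

\subsection{The Lie algebra $A_\ell$}

Let $E_{ij}$ be the matrix units, and identify $\fh$ with $\fh^*$ by the trace form. For $1\leq i\leq\ell$, put
\[
f_i=E_{\ell+1,i},\qquad h_i=E_{ii}-\tfrac{1}{\ell+1}I,\qquad \beta_i=\alpha_i+\dots+\alpha_\ell,
\]
where $\alpha_1,\dots,\alpha_\ell$ are the standard simple roots. The $f_i$ commute and span $\fg_{-1}$, and $f_i$ has weight $-\beta_i$. The $\beta_i$ form a basis of $\fQ$ dual to the $h_i$. Thus a weight $\nu=\sum_i\nu_i\beta_i$ has coordinates $\nu_i=\nu(h_i)$. The grading element is $\omega_\ell=h_1+\dots+h_\ell$, and $\fg_0\simeq\mathfrak{gl}_\ell$. The weights which are dominant integral for $\fg_0$ form the set
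\[
\fP^{0,+}=\{\nu\in\fh^*\mid \nu_i-\nu_{i+1}\in\Znn\text{ for }1\leq i<\ell\}.
\]

Weight modules are required to have finite-dimensional weight spaces. A simple weight $\fg$-module is \emph{cuspidal} if it is not a quotient of a module induced from the Levi factor of a proper parabolic subalgebra.

\begin{theorem}[{\cite{Fer}; see also \cite[Section 1]{Mat}}]\label{thm:fer}
For a simple weight $\fg$-module, the following are equivalent: it is cuspidal; every root vector acts bijectively on it; its set of weights is a full coset of $\fQ$.
\end{theorem}

\subsection{Affine modules}

Let $\ag=\fg[t,t^{-1}]\oplus\CC K\oplus\CC D$, and write $a(n)=a\otimes t^n$ and $\ag_\pm=\fg[t^{\pm1}]t^{\pm1}$. As in \cite{Kaw}, $\mathsf{V}_k(\fg)$-modules are regarded as smooth $\ag$-modules of level $k$ with hamiltonian $-D$. Their characters are
\[
\ch[M](y,q,z)=y^k\sum_{\nu,n}\dim\{v\in M(\nu)\mid -Dv=nv\}\,q^{n-c/24}z^\nu,
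\]
where $M(\nu)$ is the $\fh$-weight space, $c=k\dim\fg/\kappa$ and $\kappa=k+\ell+1$. We put $\varphi(q)=\prod_{n\geq1}(1-q^n)$, so that $\eta(q)=q^{1/24}\varphi(q)$.

Let $\Lam\in\Pk$ and $h_\Lam=\Lam(-D)$. In a module built from $\mL_\Lam$, the eigenspace of $-D$ with eigenvalue $h_\Lam+d$ is said to have \emph{depth} $d$ and is marked by a subscript $[d]$. Depths lie in $\Znn$, and $a(n)$ lowers the depth by $n$. The depth zero part of $\mL_\Lam$ is its top space $\fL_{\bar\Lam}$. The module $\mL_\Lam$ is \emph{$\fg_0$-integrable}, that is, a sum of finite-dimensional $\fg_0$-modules.

\section{Cuspidal modules over $A_\ell$}\label{sec:cusp}

\subsection{Twisted localisation}

We recall the construction of \cite[Section 4]{Mat}. Let $M$ be a module over $\fg$ or $\ag$ whose $\fh$-weights lie in one coset $\lam+\fQ$. Let $A$ be the group algebra of $\CC^\ell$, with basis $f^x=f_1^{x_1}\cdots f_\ell^{x_\ell}$ $(x\in\CC^\ell)$, and set
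\[
\Phi(M)=A\otimes_{\CC[f_1,\dots,f_\ell]}M.
\]
The enveloping algebra acts on $\Phi(M)$ in such a way that, for each of its elements $a$,
\begin{equation}\label{eq:twist}
af^x=\sum_{j\in\Znn^\ell}\binom{x}{j}f^{x-j}\,(-\ad f)^j(a),\qquad
f^xa=\sum_{j\in\Znn^\ell}\binom{x}{j}(\ad f)^j(a)\,f^{x-j},
\end{equation}
in multi-index notation. These finite sums are the Leibniz rules for $x\in\Znn^\ell$, continued polynomially in $x$, and the first one defines the action. In particular, $f^x$ is an invertible operator which shifts weights by $-\sum_ix_i\beta_i$ and commutes with $D$ and with the centre of $\U(\fg)$.

The submodule of $\Phi(M)$ with weights in $\mu+\fQ$ is $\Phi_{\mu+\fQ}(M)$. For $\mu=\lam$, it is the usual localisation $S^{-1}M$ at the set $S$ of monomials in the $f_i$. Every vector of $\Phi_{\mu+\fQ}(M)$ has the form $f^xv$ with $v\in M$. This has two consequences.
\begin{enumerate}[label=(T\arabic*),leftmargin=*]
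\item If $M$ is simple and $\Phi(M)\neq0$, then $M$ embeds in $\Phi(M)$.
\item If $M$ is a submodule of some $\Phi(X)$, then $f^x\otimes v\mapsto f^xv$ embeds $\Phi(M)$ in $\Phi(X)$. For $M=\Phi_{\mu+\fQ}(X)$, this embedding is an isomorphism.
\end{enumerate}

\subsection{Classification of simple cuspidal modules}\label{sec:class}

The following statement is a form of Mathieu's classification. We prove it directly.

\begin{proposition}\label{prop:cusp}
Let $X$ be a simple cuspidal $\fg$-module with weights $\mu+\fQ$. Then $X\simeq\Phi_{\mu+\fQ}(\fL_\lam)$ for some $\lam\in\fP^{0,+}\setminus\fP^+$.
\end{proposition}

\begin{proof}
Put $N=\Phi(X)$. By Theorem~\ref{thm:fer}, $\Phi_{\mu+\fQ}(X)=X$, so $N(\nu)$ is non-zero and finite-dimensional for every $\nu\in\fh^*$. It is enough to find a $\fg_0$-integrable highest weight submodule of $N$. Indeed, such a submodule has finite length, so it contains some $\fL_\lam$ with $\lam\in\fP^{0,+}$. Since $f_1$ is injective on $N$, we have $\lam\notin\fP^+$. By (T2), $\Phi_{\mu+\fQ}(\fL_\lam)$ is a non-zero submodule of $X$, hence equals $X$.

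Let $\ell=1$, and let $e,h,f$ be the standard basis of $\fg$. Then \eqref{eq:twist} reads
\begin{equation}\label{eq:sl2}
ef^x=f^{x-1}\bigl(fe+xh-x(x-1)\bigr).
\end{equation}
Take a joint eigenvector $v\in X$ of $fe$ and $h$. If $x$ is a root of the resulting quadratic polynomial, then $f^xv$ is a highest weight vector, as required.

Let $\ell\geq2$, and consider the weight zero operators
\[
w_i=h_i-f_if_\ell^{-1}E_{i\ell}\qquad(1\leq i<\ell)
\]
on $N$. Because $[E_{i\ell},f_j]=-\delta_{ij}f_\ell$ and the $E_{i\ell}$ commute, the $w_i$ commute with one another and, by \eqref{eq:twist}, with all $f^x$. Their joint spectrum on $N(\nu)$ is therefore a finite non-empty set $F\subset\CC^{\ell-1}$ which does not depend on $\nu$. Let $Y\subset N$ be the joint kernel of the $E_{i\ell}$, $i<\ell$. A vector of $N(\nu)$ lies in $Y$ if and only if each $w_i$ acts on it as $\nu_i$. Hence
\begin{equation}\label{eq:F}
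Y(\nu)\neq0\quad\Longleftrightarrow\quad(\nu_1,\dots,\nu_{\ell-1})\in F.
\end{equation}
The $E_{ij}$ with $i\neq j$ and $i,j<\ell$ preserve $Y$, and by \eqref{eq:F} they are nilpotent on it.

Choose $(\nu_1,\dots,\nu_{\ell-1})\in F$ maximising $\operatorname{Re}\sum_{i<\ell}(\ell-i)\nu_i$. Put $\nu_\ell=\nu_{\ell-1}-m$ with $m\in\Znn$, and take $0\neq v\in Y(\nu)$. By maximality, the $E_{ij}$ with $i<j<\ell$ kill $v$, so $v$ is a highest weight vector for $\fg_0$. As $\nu(\alpha_{\ell-1}^\vee)=m$, the vector $E_{\ell,\ell-1}^{m+1}v$ is also killed by the positive root vectors of $\fg_0$, so it lies in $Y$. Its $h_{\ell-1}$-eigenvalue is $\nu_{\ell-1}-m-1$. By \eqref{eq:F} it is zero when $m$ is large. For such $m$, every $E_{i+1,i}$ with $i<\ell$ is nilpotent on $v$, and $\U(\fg_0)v$ is finite-dimensional.

Thus $N$ has finite-dimensional simple $\fg_0$-submodules. The highest weight $\nu$ of any of them satisfies $(\nu_1,\dots,\nu_{\ell-1})\in F$ and $\nu_\ell\in\nu_{\ell-1}-\Znn$. So among them there is one, say $H$, on which the eigenvalue $\nu_1+\dots+\nu_\ell$ of $\omega_\ell$ has the largest real part. On the finite-dimensional $\fg_0$-module $\fg_1H$ this eigenvalue is larger by one, which forces $\fg_1H=0$. Hence $\U(\fg)H$ is a $\fg_0$-integrable highest weight module.
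\end{proof}

\begin{remark}
The weight $\lam$ is determined by $X$, unless $\ell=1$ and $\lam$ is not integral. To see this, let $\tilde\lam$ be another choice. By (T1) and (T2), $\fL_{\tilde\lam}$ embeds in $\Phi(X)\simeq\Phi(\fL_\lam)$. The central characters then agree, so the standard coordinates of $\tilde\lam+\bar\rho$ are a permutation of those of $\lam+\bar\rho$, where $\bar\rho$ is the Weyl vector. In each of these two vectors, the first $\ell$ coordinates are congruent modulo $\ZZ$. If $\ell\geq2$, the two sets of first $\ell$ coordinates overlap, and so $\tilde\lam-\lam\in\fQ$. The same holds if $\lam$ is integral. Then $\fL_{\tilde\lam}\subset S^{-1}\fL_\lam$. Every non-zero submodule of $S^{-1}\fL_\lam$ meets $\fL_\lam$, so $\tilde\lam=\lam$.

In the remaining case, the only other candidate is $\tilde\lam=-\lam-\alpha_1$, and it does occur. Indeed, if $v$ is the highest weight vector of $\fL_\lam$, then by \eqref{eq:sl2} the vector $f^{\lam(h)+1}v$ generates the simple Verma module $\fL_{\tilde\lam}$ inside $\Phi(X)$.
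\end{remark}

\section{Relaxed highest weight modules with cuspidal top spaces}\label{sec:relaxed}

From now on, $\Lam\in\Pk$, $\lam=\bar\Lam$ and $\mL=\mL_\Lam$.

\subsection{String functions}

Let $H$ be the finite-dimensional $\fg_0$-module generated by the highest weight vector of $\mL$. By the Poincar\'e--Birkhoff--Witt theorem, $\mL=\CC[f_1,\dots,f_\ell]\,\U(\ag_-)H$. So $\mL_{[d]}$ is generated over $\CC[f_1,\dots,f_\ell]$ by finitely many weight vectors. As the $\beta_i$ are linearly independent, each generator contributes at most one dimension to a weight space of $\Phi(\mL)_{[d]}$. The operators $f^x$ identify all these weight spaces, which therefore have a common finite dimension $r_d$. With $r(q)=\sum_{d\geq0}r_dq^d$, we obtain
\begin{equation}\label{eq:string}
\ch[\Phi_{\mu+\fQ}(\mL)](y,q,z)=y^kq^{h_\Lam-c/24}\,r(q)\sum_{\beta\in\fQ}z^{\mu+\beta}.
\end{equation}

\subsection{Simple modules}\label{sec:simple}

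\begin{lemma}\label{lem:top}
The module $\Phi_{\mu+\fQ}(\mL)$ is generated by its depth zero part $\Phi_{\mu+\fQ}(\fL_\lam)$, and each of its non-zero submodules meets this part.
\end{lemma}

\begin{proof}
It suffices to prove the same for the direct sum $\Phi(\mL)$, which we may assume to be non-zero. Both $\ag_+$ and $\ag_-$ are stable under $\ad f_i$. By \eqref{eq:twist}, the subspace $\ag_-\Phi(\mL)$ and the subspace of vectors killed by $\ag_+$ are therefore stable under all $f^x$.

The first subspace contains $\mL_{[d]}$ for $d>0$, hence contains $\Phi(\mL)_{[d]}$. Induction on $d$ gives the first claim. Next, let $v$ be a non-zero weight vector of least depth in a submodule. It is killed by $\ag_+$, and so is every $f^xv$. For a suitable $x$ we have $f^xv\in\mL$. Since $\mL$ is simple, $f^xv$ has depth zero, and so has $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
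If $\lam\in\fP^+$, then each $\mL_{[d]}$ is finite-dimensional. The $f_i$ are nilpotent on it, so $\Phi(\mL)=0$.

Let $\lam\notin\fP^+$ and $\mu+\fQ\notin\Sing(\lam)$. Then $\Phi_{\mu+\fQ}(\fL_\lam)$ is simple. Its weights fill a coset, so it is cuspidal by Theorem~\ref{thm:fer}. By Lemma~\ref{lem:top}, $\Phi_{\mu+\fQ}(\mL)$ is a simple relaxed highest weight module with this top space.

Conversely, let $R$ be a simple relaxed highest weight module with cuspidal top space $X$. Then $X$ is simple, because a $\fg$-submodule $X'\subset X$ generates a submodule of $R$ with top space $X'$. By Proposition~\ref{prop:cusp}, $X\simeq\Phi_{\mu+\fQ}(\fL_\lam)$ with $\lam\in\fP^{0,+}\setminus\fP^+$, and $\mu+\fQ\notin\Sing(\lam)$ since $X$ is simple. Choose $\Lam\in\Pk$ with $\bar\Lam=\lam$ so that $\Lam(D)$ is the eigenvalue of $D$ on $X$. Both $R$ and $\Phi_{\mu+\fQ}(\mL_\Lam)$ are simple quotients of the $\ag$-module induced from $X$. That module has a unique maximal submodule, namely the sum of the submodules not meeting $X$. Hence $R\simeq\Phi_{\mu+\fQ}(\mL_\Lam)$.
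\end{proof}

The module $R$ determines $\mu+\fQ$, $\Lam(D)$ and $X$. So the repetitions in the list are exactly those described in the remark after Proposition~\ref{prop:cusp}.

\section{Minimal W-algebras of type $A$}\label{sec:W}

\subsection{The ``$-$'' reduction}

We write out the functor of \cite{Ara}, with the normalisations of \cite[Section 7]{Kaw}. The ghost Fock space $\cF$ is the exterior algebra on variables $\xi_{i,n}$ $(1\leq i\leq\ell,\ n\in\ZZ)$. The variable $\xi_{i,n}$ has depth $|n|$. Its homological degree is $-1$ for $n>0$ and $1$ for $n\leq0$. In the notation of those papers, it is $\psi_{\beta_i}(-n)$ in the first case and $\psi_{-\beta_i}(n)$ in the second.

Since $\fg_{-1}$ is abelian, the BRST differential on $C(M)=M\otimes\cF$ has no cubic term:
\begin{equation}\label{eq:Q}
Q=\sum_{i=1}^\ell\Bigl(\sum_{n>0}f_i(n)\,\xi_{i,n}+(f_i-\chi_i)\frac{\partial}{\partial\xi_{i,0}}+\sum_{n<0}f_i(n)\frac{\partial}{\partial\xi_{i,n}}\Bigr).
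\end{equation}
Here $\chi_i=\chi(f_i)$, and the linear form $\chi$ on $\fg_{-1}$ is, up to sign, the pairing with $E_{\ell,\ell+1}$. We use only that $\chi\neq0$. The differential preserves the total depth, and its homology is $\HB_\bullet(M)$.

On $\HB_0(\mL)_{[d]}$, the hamiltonian acts as $h_\Lam+\sigma+d$. The shift $\sigma$ and the central charge $c_W$ of the W-algebra \cite[Theorem 2.2]{KRW} are
\begin{equation}\label{eq:constants}
\sigma=(\omega_\ell|\bar\rho)-\frac{\kappa}{2}|\omega_\ell|^2,\qquad
c_W=\ell^2-\frac{12}{\kappa}\,|\bar\rho-\kappa\omega_\ell|^2.
\end{equation}
By definition, then,
\begin{equation}\label{eq:chW}
\ch[\HB_0(\mL)](q)=q^{h_\Lam+\sigma-c_W/24}\sum_{d\geq0}\dim\HB_0(\mL)_{[d]}\,q^d.
\end{equation}

\subsection{Conjugate operators}

The modes $f_i(n)$ all commute with one another. On the localised module they have conjugates.

\begin{lemma}\label{lem:gamma}
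There are operators $\gamma_i(m)$ $(1\leq i\leq\ell,\ m\in\ZZ)$ on $S^{-1}\mL$ such that $\gamma_i(m)$ lowers the depth by $m$ and
\[
[f_j(n),\gamma_i(m)]=\delta_{ij}\,\delta_{m+n,0}.
\]
\end{lemma}

\begin{proof}
We first invert the field $\sum_nf_i(n)z^{-n}$ by a geometric series. Put
\[
u_i(m)=\sum_{p\geq0}(-1)^pf_i^{-p-1}\sum_{\substack{n_1+\dots+n_p=m\\ n_1,\dots,n_p\neq0}}f_i(n_1)\cdots f_i(n_p),
\]
where the inner sum is $\delta_{m,0}$ for $p=0$. The factors commute, so a term kills the vectors of depth $d$ unless its positive indices add up to at most $d$. In that case its negative indices add up to at least $m-d$, which leaves finitely many terms. Thus $u_i(m)$ is well defined. It lowers the depth by $m$ and commutes with every $f_j(n)$. The series telescopes to give
\begin{equation}\label{eq:inverse}
\sum_{s\in\ZZ}f_i(s)\,u_i(m-s)=\delta_{m,0}.
\end{equation}
Now define
\[
\gamma_i(m)=\sum_{s\leq0}h_i(s)\,u_i(m-s)+\sum_{s>0}u_i(m-s)\,h_i(s).
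\]
Both sums are finite on each vector. From $[f_j(n),h_i(s)]=\delta_{ij}f_i(n+s)$ and \eqref{eq:inverse}, we get
\[
[f_j(n),\gamma_i(m)]=\delta_{ij}\sum_{s\in\ZZ}f_i(n+s)\,u_i(m-s)=\delta_{ij}\,\delta_{m+n,0}.\qedhere
\]
\end{proof}

We shall combine this with a standard fact about the Weyl algebra.

\begin{lemma}\label{lem:weyl}
If $[a,b]=1$ on a vector space and $a$ is locally nilpotent, then $a$ is surjective and $b$ is injective.
\end{lemma}

\begin{proof}
The operator $\sum_{p\geq0}\frac{(-1)^p}{(p+1)!}b^{p+1}a^p$ is a right inverse of $a$. If $bv=0$ and $a^pv=0$ with $p\geq1$, then $pa^{p-1}v=[a^p,b]v=0$. Descending on $p$ gives $v=0$.
\end{proof}

\subsection{Characters of ordinary modules}

\begin{proposition}\label{prop:homology}
We have $\HB_j(\mL)=0$ for $j\neq0$, and
\[
\sum_{d\geq0}\dim\HB_0(\mL)_{[d]}\,q^d=\varphi(q)^{2\ell}\,r(q).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: we may assume that every $\chi_i$ is non-zero.} For $\ell=1$ this already holds. For $\ell\geq2$, the action of $[\fg_0,\fg_0]$ on $\mL$ integrates to $SL_\ell$. This group also acts on $\cF$, by linear substitutions in each set of variables $\xi_{1,n},\dots,\xi_{\ell,n}$. An element $g\in SL_\ell$ preserves degree and depth, and it carries the differential for $\chi$ to the differential for $g\chi$. Finally, $SL_\ell$ is transitive on the non-zero linear forms on $\fg_{-1}$.

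\emph{Step 2: we may replace $\mL$ by $S^{-1}\mL$.} The complex $C(\mL)$ is a complex of $\CC[f_1,\dots,f_\ell]$-modules, and $Q\xi_{i,0}+\xi_{i,0}Q=f_i-\chi_i$. So $f_i$ acts on its homology as the non-zero scalar $\chi_i$. Localisation is exact, whence
\[
\HB_\bullet(S^{-1}\mL)=S^{-1}\HB_\bullet(\mL)=\HB_\bullet(\mL).
\]

\emph{Step 3: removing the non-zero modes.} For a finite set $J$ of pairs $(i,n)$, let $C_J(V)$ be the complex obtained from $C(V)$ by keeping only the variables, and the terms of \eqref{eq:Q}, indexed by $J$. Fix $d$. In depth at most $d$, the complex $C(S^{-1}\mL)$ coincides with $C_J(V)$ for
\[
V=S^{-1}\mL,\qquad J=\{(i,n)\mid |n|\leq d\}.
\]
We shrink $J$ one pair at a time. At each stage, $V$ is a subquotient of $S^{-1}\mL$, graded by depth and weight, on which the $f_j^{\pm1}$ act, as do $f_j(m)$ and $\gamma_j(-m)$ for all $(j,m)\in J$. Since the $f_j$ are invertible, the series $r_V(q)=\sum_p\dim V_{[p]}(\nu)\,q^p$ is the same for all $\nu\in\lam+\fQ$. Initially it is $r(q)$.

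Take $(i,n)\in J$ with $n\neq0$, and let $J'=J\setminus\{(i,n)\}$. Up to a shift, $C_J(V)$ is the cone of the endomorphism $f_i(n)$ of $C_{J'}(V)$. Operators which lower the depth are locally nilpotent, so Lemmas~\ref{lem:gamma} and~\ref{lem:weyl} apply as follows.
\begin{itemize}[leftmargin=*]
\item If $n>0$, take $a=f_i(n)$ and $b=\gamma_i(-n)$. Then $f_i(n)$ is surjective on $V$. With $V'$ its kernel, the inclusion $C_{J'}(V')\to C_J(V)$ is a quasi-isomorphism.
\item If $n<0$, take $a=-\gamma_i(-n)$ and $b=f_i(n)$. Then $f_i(n)$ is injective on $V$. With $V'$ its cokernel, the projection $C_J(V)\to C_{J'}(V')$ setting $\xi_{i,n}=0$ is a quasi-isomorphism.
\end{itemize}
Both maps preserve degree and depth. In both cases, counting dimensions gives
\[
r_{V'}(q)=(1-q^{|n|})\,r_V(q).
\]
The $f_j^{\pm1}$ and all the operators indexed by $J'$ commute with $f_i(n)$. They therefore act on $V'$, and the process continues with $(V',J')$. It ends with $J=\{(i,0)\mid1\leq i\leq\ell\}$ and a space $V$ such that
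\[
r_V(q)=r(q)\prod_{n=1}^d(1-q^n)^{2\ell}.
\]

\emph{Step 4: the zero modes.} The weight grading gives $V=\CC[f_1^{\pm1},\dots,f_\ell^{\pm1}]\otimes V(\lam)$, and $C_J(V)$ is now the Koszul complex of the regular sequence $f_1-\chi_1,\dots,f_\ell-\chi_\ell$. As the $\chi_i$ are non-zero, its homology is $V(\lam)$, placed in degree zero. This proves both assertions in depth at most $d$, and $d$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Since $12|\bar\rho|^2=\ell(\ell+1)(\ell+2)$, we have $c=\ell^2+2\ell-12|\bar\rho|^2/\kappa$. Expanding \eqref{eq:constants} then gives $c_W=c-2\ell+24\sigma$. By \eqref{eq:chW} and Proposition~\ref{prop:homology},
\[
\ch[\HB_0(\mL)](q)=q^{h_\Lam-c/24+2\ell/24}\,\varphi(q)^{2\ell}\,r(q)=\eta(q)^{2\ell}\,q^{h_\Lam-c/24}\,r(q).
\]
Substituting this into \eqref{eq:string} finishes the proof.
\end{proof}

\begin{remark}
The order of Steps 1 and 2 matters. For $\ell\geq2$ the original form has $\chi_1=0$, so $f_1$ acts as zero on homology and the reduction of any localised module vanishes, as observed in \cite{Kaw}. Note also that the simplicity of $\mL$ played no part in the proof of (b). The formula thus holds for every $\fg_0$-integrable highest weight module of level $k$.
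\end{remark}

\end{document}
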